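\documentclass{amsart}

\usepackage{amsmath, amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\dcf{\operatorname{DCF}}
\def\ccm{\operatorname{CCM}}
\def\dccm{\operatorname{DCCM}}
\def\tp{\operatorname{tp}}
\def\acl{\operatorname{acl}}
\def\aclnabla{\operatorname{acl}_{\nabla}}
\def\loc{\operatorname{loc}}
\def\rank{\operatorname{rank}}
\def\ord{\operatorname{ord}}
\def\Sp{\operatorname{Sp}}
\def\MM{\textup{(MM)}}
\def\U{\mathcal U}
\def\K{\mathcal K}
\def\OO{\mathcal O}
\def\LL{\mathcal L}
\def\N{\mathcal N}
\def\Y{\mathcal Y}
\def\G{\mathcal G}
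\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\CC{\mathbb C}

\begin{document}

\title[Minimal types on K\"ahler manifolds]{The minimal types of meromorphic differential equations on K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that a simple symplectic variety without divisors, for example a very general hyperk\"ahler manifold, admits no meromorphic differential equations: every Zariski dense arc has Zariski dense jets of all orders.
It follows that $\dccm$, the theory of compact complex manifolds with a generic derivation, has strongly minimal sets of infinite dimension.
Assuming that the minimal model program holds for simple K\"ahler manifolds, all regular types on the K\"ahler sorts of $\dccm$ are then classified, including the geometrically trivial ones.
Besides the types of $\dcf_0$, there are only the Manin kernels of simple tori and two types for each such symplectic variety.
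In particular, a nonzero minimal meromorphic vector field on a compact K\"ahler manifold is then either algebraic or a translation field on a torus.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Model theory studies a system of algebraic differential equations by resolving it into minimal types.
In the theory $\dcf_0$ of differentially closed fields, Hrushovski and Sokolovi\'c~\cite{hs} sorted these into three kinds: the constants, the Manin kernels of simple abelian varieties, and the geometrically trivial types.
The last kind has never been classified.
It is where new transcendental functions, such as those of Painlev\'e, are found.

In~\cite{dccm}, Moosa extended this framework to meromorphic equations.
He added a generic derivation to the theory $\ccm$ of compact complex manifolds, proved that the resulting theory $\dccm$ is totally transcendental, and proposed the Zilber dichotomy as the next objective.
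Behind that objective lies a question which no dichotomy answers: which irreducible equations does nonalgebraic geometry actually contribute?
One might expect the new trivial types to be as intractable as the old.
The purpose of this paper is to show that, for K\"ahler manifolds, they can be listed.

The heart of the matter is a transcendence theorem.
Call an irreducible symplectic variety, possibly singular, {\em bare} if it has no divisors and no proper positive-dimensional subvariety passes through its very general point.
A very general hyperk\"ahler manifold is bare.
The main results are:
\begin{enumerate}
\item
If $Y$ is bare then, for every $k$, no proper subvariety of the bundle of symplectic $k$-frames dominates $Y$ (Theorem~\ref{frames}).
So a Zariski dense arc in $Y$ satisfies no meromorphic differential equation (Corollary~\ref{jets}).
\item
The generic type of $Y$ has exactly two completions in $\dccm$, one constant and one of infinite dimension.
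Both are minimal and trivial (Theorem~\ref{twotypes}).
In particular, and unlike in $\dcf_0$, finite Morley rank does not imply finite dimension (Corollary~\ref{sm}).
\item
Every regular type on a K\"ahler sort is nonorthogonal to a type of $\dcf_0$, to the Manin kernel of a simple nonalgebraic torus, or to one of the types in~(2) (Theorem~\ref{classification}).
\item
A nonzero meromorphic vector field on a compact K\"ahler manifold whose generic type is minimal is either algebraic or a translation field on a simple torus (Theorem~\ref{fields}).
\end{enumerate}
Results~(1) and~(2) are unconditional.
Results~(3) and~(4) are conditional on a special case of the existence of good minimal models, stated as~$\MM$ in Section~\ref{simple}.
It is known in dimension at most three.
Good minimal models in all dimensions have recently been derived from a hypothesis on Zariski decompositions~\cite{huliu}, following the abundance theorems announced in~\cite{openai}.
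I do not rely on that work, and keep~$\MM$ as an explicit assumption.
Some such input is unavoidable, as~(3) implies Campana's conjecture on simple K\"ahler manifolds (Remark~\ref{converse}).

The closest precedent for~(1) is the result, due independently to Campana and Toma, that the projectivised tangent bundle of a hyperk\"ahler manifold with trivial Picard group has no horizontal subvarieties.
See~\cite{campana26}, \cite[Appendix~B]{galois}, and also~\cite{ah}.
The passage to higher order uses the bimeromorphic Galois theory of Moosa and Pillay~\cite{galois}.
For~(3) one must also allow singularities and line bundles, and then isotropic line bundles have to be excluded.
On manifolds this follows from the SYZ theorem~\cite{em,openai}.
Section~\ref{linebundles} gives a direct argument that covers the singular case.
The treatment of Manin kernels follows Buium~\cite{buium} and Pillay~\cite{pillay02}, and that of families extends an argument of Campana~\cite{campana06}.

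Outside the K\"ahler sorts there are further trivial types (Example~\ref{hopf}), and their classification is not attempted here.

\bigskip
\section{Simple varieties}
\label{simple}

\noindent
We use the notation of~\cite{dccm}, and work in a sufficiently saturated $(\U,\nabla)\models\dccm$.
So $L$ is the language of $\ccm$, the symbols $\tp_L,\acl,\loc$ refer to $\ccm$, and $\tp,\aclnabla$ refer to $\dccm$.
By~\cite[Section~6]{dccm}, if $A$ is a differential substructure then $\tp(a/A)$ is determined by the types $\tp_L(\nabla^ka/A)$, and $\aclnabla(Aa)=\acl(A,a,\nabla a,\nabla^2a,\dots)$.
A point is {\em constant} if $\nabla a=0$.
We write $\K$ for the $\U$-points of the affine line.
It is a differentially closed field, whose only further induced structure is that the complex numbers are named.
For geometric stability theory see~\cite{gst}.

\begin{lemma}
\label{closure}
Suppose $A$ is a differential substructure and $\tp_L(b/A)$ is minimal and orthogonal to $\K$.
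For any tuple $c$, if $b\in\aclnabla(Ac)$ then $b\in\acl(Ac)$.
\end{lemma}

\begin{proof}
Each $\nabla^{k+1}c$ lies in the tangent space at $\nabla^kc$, which is a finite-dimensional definable $\K$-vector space.
So $\tp_L(\nabla^kc/Ac)$ is analysable in $\K$.
If $b\notin\acl(Ac)$ then orthogonality gives $b\notin\acl(A\nabla^kc)$ for all $k$.
\end{proof}

A sort is of {\em K\"ahler type} if its compactification is bimeromorphic to a compact K\"ahler manifold.
These sorts are closed under products, subvarieties, images, finite covers and tangent spaces, and in $\ccm$ they eliminate imaginaries.
Their Douady spaces have countably many components, all compact~\cite{fujiki}.
This has the following consequence, where {\em very general} means outside a countable union of proper subvarieties.

\begin{fact}[\cite{saturated}]
\label{transfer}
Given countably many sorts of K\"ahler type, there is a countable sublanguage $L_0$ in which every definable subset of their products is definable with parameters, and for which the standard model is $\aleph_1$-saturated.
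\end{fact}

A very general point realises the generic $L_0$-type.
So properties such as minimality, triviality, or the existence of a definable subgroup or map of a given kind, transfer between the generic fibre of a family and its very general standard fibres.

A compact variety of dimension at least two is {\em simple} if no proper positive-dimensional subvariety passes through a very general point.
For varieties of K\"ahler type this says that the generic $L$-type is minimal.
Two varieties are {\em isogenous} if some variety maps dominantly and generically finitely to both.

\begin{fact}[see \cite{ps,survey}]
\label{trichotomy}
A minimal type of $\ccm$ is either nonorthogonal to $\K$, or nonorthogonal to a modular strongly minimal definable group, or trivial.
The generic type of a simple variety $X$ is orthogonal to $\K$, and it is nontrivial exactly when $X$ is isogenous to a complex torus.
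\end{fact}

We write $Y^\circ$ for the smooth locus of $Y$.
As in~\cite{bgl}, an {\em irreducible symplectic variety} is a compact K\"ahler variety $Y$ with rational singularities, and a holomorphic symplectic form $\sigma$ on $Y^\circ$, such that on every connected finite \'etale cover of $Y^\circ$ the algebra of holomorphic forms is generated by $\sigma$.
Its singularities are canonical.

\begin{definition}
An irreducible symplectic variety is {\em bare} if it is simple and has no subvariety of codimension one.
\end{definition}

Every hyperk\"ahler manifold without divisors is bare~\cite[Corollary~2.6]{cop}.

\begin{lemma}
\label{trivial}
If $Y$ is bare then its generic $L$-type is trivial.
The only subvarieties through a very general $(x,y)\in Y\times Y$ are the point, $Y\times\{y\}$, $\{x\}\times Y$ and $Y\times Y$.
\end{lemma}

\begin{proof}
By purity of the branch locus, every normal finite cover of $Y$ is \'etale over~$Y^\circ$.
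An isogeny with a torus would put a nonzero $1$-form on such a cover.
So the type is trivial by Fact~\ref{trichotomy}.
By Fact~\ref{transfer}, any other subvariety through $(x,y)$ would yield two independent generic points that become interalgebraic, but not algebraic, over some parameter.
This contradicts triviality.
\end{proof}

\begin{fact}
\label{symplectic}
Let $Y$ be an irreducible symplectic variety of dimension $d$.
\begin{itemize}
\item[(a)]
We have $H^1(Y,\OO)=0$, and $H^2(Y,\QQ)$ is a pure Hodge structure with $H^{2,0}=\CC\sigma$.
It carries a nondegenerate quadratic form $q$, a real multiple of a rational one, with $\alpha^d=q(\alpha)^{d/2}$.
The $(1,1)$-classes are those orthogonal to $\sigma$ and $\bar\sigma$.
On the real ones $q$ has signature $(1,h^{1,1}-1)$ and is a positive multiple of $\int\alpha^2(\sigma\bar\sigma)^{d/2-1}$.
\item[(b)]
If some rational $(1,1)$-class has $q>0$ then $Y$ is projective.
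\item[(c)]
The period map identifies the base of the locally trivial Kuranishi family of $Y$ with a neighbourhood of $[\sigma]$ in the quadric $q=0$.
Near $Y$ this family, together with the smooth loci of its fibres, is topologically trivial.
It has a simultaneous resolution by K\"ahler manifolds, and its fibres are irreducible symplectic.
A line bundle extends over the locus where its class remains of type $(1,1)$.
A K\"ahler form on $Y$ extends to a continuous family of K\"ahler forms representing all nearby real $(1,1)$-classes on all nearby fibres.
\item[(d)]
The value at $y$ of a holomorphic tensor on $Y^\circ$ is fixed by $\Sp(T_yY,\sigma)$.
\item[(e)]
The profinite completion of $\pi_1(Y^\circ)$ is finite.
\end{itemize}
\end{fact}

For (a)--(c) see~\cite{bl} and~\cite[Sections~2 and~3]{bgl}.
Part~(d) is the Bochner principle together with the computation of the holonomy group~\cite{cggn}.
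Part~(e) is~\cite[Corollary~13.2]{ggk} applied to a projective fibre of the family in~(c), which exists by~\cite[Theorem~B]{bgl}.

The following hypothesis is used only in Sections~\ref{regular} and~\ref{vectorfields}.
\begin{itemize}
\item[$\MM$]
{\em Every simple compact K\"ahler manifold is bimeromorphic to a compact K\"ahler variety with log terminal singularities, numerically trivial canonical class, and no divisors.}
\end{itemize}
It is known for surfaces and threefolds; see~\cite{campana26} for references.
It follows in general from the existence of good minimal models for K\"ahler klt pairs.
Indeed, a simple manifold $X$ has finitely many prime divisors, with sum $D$ say, and $K_X$ is pseudoeffective~\cite{ou}.
On a good minimal model of $(X,\delta D)$, for small rational $\delta>0$, the adjoint class is torsion because there are no nonconstant meromorphic functions.
As the canonical class remains pseudoeffective, $D$ must have been contracted.

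\begin{lemma}
\label{cover}
A simple variety with the properties listed in~$\MM$ has a finite cover, \'etale in codimension one, that is a simple torus or a bare symplectic variety.
\end{lemma}

\begin{proof}
By~\cite[Theorem~A]{bgl}, some such cover is a product of a torus, irreducible symplectic varieties, and Calabi--Yau varieties without $2$-forms.
The last are projective.
The cover is simple and has no divisors, so it has a single factor, and this is of one of the first two kinds.
\end{proof}

\bigskip
\section{Line bundles}
\label{linebundles}

\noindent
The goal of this section is the following auxiliary result.

\begin{proposition}
\label{negative}
If $Y$ is bare then every line bundle $\LL$ on $Y$ with $q(c_1(\LL))\geq0$ is torsion.
\end{proposition}

We will compare jets at a general point of a $\PP^1$-bundle over $Y\times Y$ with what happens over the diagonal.
As I recall it, this device comes from the nonvanishing arguments in the abundance preprints of~\cite{openai}.
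Here it is carried out on a projective deformation, where it reduces to computing a Wronskian.

Let $Y$ be irreducible symplectic of dimension $d$, with a line bundle $\LL$ of class $\eta$.
Set
$$\Lambda:=p_1^*\LL\otimes p_2^*\LL^{-1}\quad\text{and}\quad\rho:Z:=\PP(\OO\oplus\Lambda)\to Y\times Y,$$
with the convention that $\rho_*\OO_Z(m)=\bigoplus_{j=0}^m\Lambda^j$.
Given a positive integer $\ell$ and a class~$\alpha$ with both of $\alpha\pm\ell\eta$ K\"ahler, the class
$$\theta:=\rho^*(p_1^*\alpha+p_2^*\alpha)+\ell\,c_1(\OO_Z(1))$$
is K\"ahler on $Z$.
For an ample class, $\varepsilon(\cdot)$ denotes its Seshadri constant at a very general point; see~\cite[Chapter~5]{laz}.

\begin{lemma}
\label{wronskian}
There is an integer $s$, depending only on $d$, with the following property.
If $Y$ is projective, $\alpha$ is rational, $\alpha\pm\ell\eta$ are ample, $\alpha^d\leq2^d$ and $\varepsilon(\alpha)\geq\frac1{2d}$, then $\varepsilon(\theta)\leq s$.
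\end{lemma}

\begin{proof}
The constants $C_1,C_2$ below depend only on $d$.
Let $M$ be a $\QQ$-divisor of class~$\alpha$, and let $k$ be sufficiently large and divisible.
We first show that
\begin{equation}
\label{sections}
h^0\big(Y^\circ,S^b\Omega\otimes\OO(2kM)\big)\leq C_1k^d\rank S^b\Omega\quad\text{for all }b\geq0.
\end{equation}
Fix a general complete intersection curve $\Gamma\subseteq Y^\circ$ of members of $|mM|$, with $m$ large.
By Miyaoka's theorem~\cite{miyaoka}, $\Omega|_\Gamma$ is nef.
It has degree zero, so every $S^b\Omega|_\Gamma$ is semistable of degree zero.
Hence $S^b\Omega(tM)|_\Gamma$ has no sections if $t<0$, and at most $(tm^{d-1}\alpha^d+1)\rank S^b\Omega$ independent sections otherwise.
The conormal bundle of~$\Gamma$ is $\OO(-mM)^{\oplus(d-1)}$.
Filtering by order of vanishing along $\Gamma$ therefore bounds the left side of~(\ref{sections}) by
$$(2k/m+1)^{d-1}(2km^{d-1}\alpha^d+1)\rank S^b\Omega.$$
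This gives~(\ref{sections}) once $k\geq m$.

Now suppose $\varepsilon(\theta)>s$.
Let $Z^\circ$ be the part of $Z$ over $Y^\circ\times Y^\circ$ with the two distinguished sections removed.
It is a principal $\CC^*$-bundle, and has a nowhere vanishing $\CC^*$-invariant volume form.
Put $\mathcal A:=\OO(kp_1^*M+kp_2^*M)$.
Then
$$H^0(Z,k\theta)=\bigoplus_{j=0}^{k\ell}H^0(Y\times Y,\mathcal A\otimes\Lambda^j),$$
and on $Z^\circ$ we may regard the $j$th summand as the sections of $\rho^*\mathcal A$ of weight $j$.
As $\varepsilon(\theta)>s$, this space separates $ks$-jets at some point of $Z^\circ$.
So we can choose weight vectors $f_1,\dots,f_r$, where $r=\binom{ks+2d+1}{2d+1}$, whose Wronskian
$$w:=j^{ks}f_1\wedge\dots\wedge j^{ks}f_r$$
is nonzero.
The determinant of the bundle of $ks$-jets of $\rho^*\mathcal A$ is $\rho^*\mathcal A^r$ times a power of the canonical bundle.
Hence $w$ is a section of $\rho^*\mathcal A^r$, of some weight $J$ with $0\leq J\leq rk\ell$.
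By normality it is a section of $\mathcal A^r\otimes\Lambda^J$ on $Y\times Y$.

Fix a very general $y\in Y$.
The restriction of $w$ to $Y\times\{y\}$ defines a divisor of class $rk(\alpha+u\eta)$ with $0\leq u\leq\ell$.
As $\alpha-u\eta$ is ample, $(\alpha+u\eta)\alpha^{d-1}\leq2\alpha^d$.
Therefore
\begin{equation}
\label{upper}
\ord_{(y,y)}w\leq\frac{2rk\,\alpha^d}{\varepsilon(\alpha)^{d-1}}\leq C_2rk.
\end{equation}

On the other hand, $\Lambda$ is trivial on the diagonal, which thus lifts to a closed submanifold $\Delta\cong Y^\circ$ of $Z^\circ$.
Its conormal bundle is an extension of $\OO$ by $\Omega$, and $\rho^*\mathcal A|_\Delta=\OO(2kM)$.
By~(\ref{sections}), vanishing to order $2ks$ along $\Delta$ imposes at most $C_1k^d(2ks)^{d+1}$ linear conditions on sections of $\rho^*\mathcal A$.
Since $r\geq(ks)^{2d+1}/(2d+1)!$, this number is at most $r/2$ if $s$ is large in terms of $d$.
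Changing basis in the span of the $f_i$ only multiplies $w$ by a nonzero scalar.
So we may suppose that at least $r/2$ of the $f_i$ vanish to order $2ks$ along $\Delta$.
Their derivatives of order at most $ks$ vanish there to order $ks$.
Hence $\ord_{(y,y)}w\geq rks/2$, contradicting~(\ref{upper}) if $s>2C_2$.
\end{proof}

For the rest of the section suppose, toward a contradiction, that $Y$ is bare and $\LL$ is not torsion, with $q(\eta)\geq0$.
Then $\eta\neq0$, as $H^1(Y,\OO)=0$.
By Fact~\ref{symplectic}(b), $q$ is negative semidefinite on rational $(1,1)$-classes.
So $q(\eta)=0$ and $\eta$ is orthogonal to all of them.
Applying this to the class $q$-dual to a curve, we get
\begin{equation}
\label{curves}
\eta\cdot\Gamma=0\quad\text{for every curve }\Gamma\subseteq Y.
\end{equation}
Fix a K\"ahler class $\omega$.
Replacing $\LL$ by its dual if necessary, $q(\omega,\eta)>0$.

Let $B$ be a small ball in the locus of deformations to which $\LL$ extends.
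If $\beta$ is any K\"ahler class then $\sigma,\eta,\beta$ are linearly independent, so the hyperplane $\beta^\perp$ meets $B$ transversally at $[\sigma]$.
Hence there are rational classes $\beta_i\to\beta$, and fibres $Y_i$ over $B$ tending to $Y$, with $\beta_i$ of type $(1,1)$ on $Y_i$.
For large $i$ the class $\beta_i$ is K\"ahler, and so ample.
We call $(Y_i,\beta_i)$ a {\em projective approximation} of $(Y,\beta)$.
By Bishop's theorem, effective cycles on $Y_i$ of bounded $\beta_i$-degree subconverge to an effective cycle on $Y$.

For the same reason the components of the relative cycle space are proper over~$B$.
So a divisor on a very general fibre, or a covering family of subvarieties, would specialise to $Y$.
It follows that {\em the very general fibre over $B$ is bare}.

\begin{lemma}
\label{kahler}
Given $u_0>0$, there is a bare fibre $Y'$ over $B$, and a class $\omega'$ arbitrarily close to $\omega$, such that $\omega'$ and $\omega'+u_0\eta$ are K\"ahler on $Y'$.
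\end{lemma}

\begin{proof}
Let $(Y_i,\omega_i)$ be a projective approximation of $(Y,\omega)$.
It suffices to show that $\omega_i+u_0\eta$ is ample for large $i$, since we can then take for $Y'$ a very general fibre near~$Y_i$.

Otherwise, along a subsequence, $\beta_i:=\omega_i+u_i\eta$ is nef but not ample for some $0<u_i\leq u_0$.
The numbers $\beta_i^d\geq\omega_i^d$ are bounded away from zero, and the $\beta_i^{d-1}\omega_i$ are bounded.
By Siu's criterion~\cite[Theorem~2.2.15]{laz} there is $c>0$, independent of~$i$, such that $\beta_i-c\omega_i$ is the class of an effective $\RR$-Cartier divisor $D_i$.
The pullbacks of the $D_i$ to the simultaneous resolution have bounded volume, and hence bounded multiplicities.
As $Y_i$ is canonical, there is thus $\delta>0$, independent of $i$, with $(Y_i,\delta D_i)$ klt.

The face $\beta_i=0$ of the closed cone of curves is nonzero, and $K_{Y_i}+\delta D_i$ is negative on it.
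By the cone theorem with Kawamata's length bound~\cite{kawamata}, it contains a curve $\Gamma_i$ with
$$\delta c\,\omega_i\cdot\Gamma_i=-\delta D_i\cdot\Gamma_i\leq2d.$$
Since $\beta_i\cdot\Gamma_i=0$, the integer $\eta\cdot\Gamma_i$ is negative.
A limit of the $\Gamma_i$ now contradicts~(\ref{curves}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{negative}]
Fix a large integer $\ell$.
Choose $\lambda>0$ so that $\alpha:=\lambda\omega+2\ell\eta$ has $q(\alpha)=1$.
Then $\frac12\leq q(\alpha+u\eta)\leq\frac32$ for $|u|\leq\ell$.
Apply Lemma~\ref{kahler} with $u_0=3\ell/\lambda$, and replace $(Y,\omega)$ by $(Y',\omega')$.
Now $Y$ is still bare and, for $|u|\leq\ell$,
\begin{equation}
\label{box}
\alpha+u\eta\text{ is K\"ahler}\quad\text{and}\quad2^{-d}<(\alpha+u\eta)^d<2^d.
\end{equation}

Let $F\subseteq Z$ be a positive-dimensional subvariety through a very general point.
Then $F':=\rho(F)$ is one of the four varieties in Lemma~\ref{trivial}.
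If $F\to F'$ were generically finite, of degree $m$, then multiplying together the points in its fibres would give a nonzero meromorphic section of $\Lambda^{\pm m}|_{F'}$, and hence one of $\LL^m$.
As $Y$ has no divisors, $\LL^m$ would be trivial.
So $F=\rho^{-1}(F')$.
With $e=\dim F'$, it follows that
$$\theta^{e+1}\cdot F=(e+1)\int_0^\ell\big(p_1^*(\alpha+u\eta)+p_2^*(\alpha-u\eta)\big)^e\cdot F'\,du\ \geq\ 4^{-d}\ell.$$

Let $(Y_i,\alpha_i)$ be a projective approximation of $(Y,\alpha)$, and form $(Z_i,\theta_i)$ accordingly.
For large $i$, condition~(\ref{box}) holds for $\alpha_i$.
Moreover, every positive-dimensional subvariety through a very general point of $Z_i$ has $\theta_i$-degree at least $N:=4^{-d}\ell/2$.
Indeed, otherwise every point of $Z_i$ would lie on a cycle of smaller degree, and in the limit every point of $Z$ would lie on a cycle of degree at most $N$.
Likewise, as $Y$ is simple, every proper positive-dimensional subvariety through a very general point of $Y_i$ has $\alpha_i$-degree at least $1$.

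By~\cite[Theorem~3.1]{ekl}, an ample class has $\varepsilon\geq t$ provided that, for each $e\geq1$, all $e$-dimensional subvarieties through a very general point have degree at least $(et)^e$.
Hence
$$\varepsilon(\alpha_i)\geq\frac1{2d}\quad\text{and}\quad\varepsilon(\theta_i)\geq\frac{N^{1/(2d+1)}}{2d+1}.$$
For $\ell$ large in terms of $d$, this contradicts Lemma~\ref{wronskian}.
\end{proof}

\bigskip
\section{Frames and jets}
\label{framesjets}

\noindent
Fix a bare symplectic variety $Y$ of dimension $d$, and let $V$ be $\CC^d$ with its standard symplectic form.
Let $G_k$ be the linear algebraic group of $k$-jets of symplectic germs $(V,0)\to(V,0)$.
The $k$-jets of symplectic germs $(V,0)\to Y^\circ$ form a principal $G_k$-bundle $R_k\to Y^\circ$, the bundle of {\em symplectic $k$-frames}.
Let $J_k\to Y^\circ$ be the bundle of $k$-jets of arcs, and $J_k^\times$ the open set of jets with nonzero velocity.

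These are all meromorphic varieties.
Indeed, on a resolution of $Y$ the full jet and frame bundles have transition maps that are algebraic along the fibres, and so they can be compactified fibrewise.
Iterated differentiation embeds $J_k$ definably in $T^kY^\circ$, and $\nabla^ka\in J_k$ for every $a\in Y^\circ(\U)$.
(Inductively, $J_{k+1}$ is the locus in $TJ_k$ on which the two natural maps to $TJ_{k-1}$ agree.)

We need two more results from the literature.

\begin{fact}[{\cite[Theorem~1.1]{galois}}]
\label{reduction}
Let $G$ be a complex algebraic group, and $P$ a principal meromorphic $G$-bundle over a variety of algebraic dimension zero.
If some proper Zariski closed subset of $P$ dominates the base, then $P$ has a principal meromorphic $H$-subbundle for some proper algebraic subgroup $H<G$.
\end{fact}

\begin{fact}[\cite{ou,caopaun}]
\label{psef}
If $X$ is a compact K\"ahler manifold with $K_X$ pseudoeffective, then the dual of any invertible subsheaf of $T_X^{\otimes m}$ is pseudoeffective.
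\end{fact}

The second is the K\"ahler form of a theorem of Campana and P\u aun.
If it failed then $T_X$ would have a subsheaf of positive slope for some movable class, and Ou's algebraicity criterion would make $X$ uniruled.

\begin{lemma}
\label{firstorder}
$R_1$ has no meromorphic reduction to a proper algebraic subgroup of $\Sp(V)$.
\end{lemma}

\begin{proof}
Suppose it reduces to $H$.
By Chevalley's theorem, $H$ stabilises a line $l$, in some $V^{\otimes m}$, that is not stable under $\Sp(V)$.
This line determines a reflexive subsheaf $\N$, of rank one, of the reflexive $m$th tensor power of $T_Y$.

As $Y$ is log terminal, the algebra of reflexive powers of $\N$ is locally finitely generated~\cite{fujino}.
Its relative Proj is a small projective modification of $Y$, which is an isomorphism over $Y^\circ$ and is again bare.
So we may assume that the reflexive power $\LL:=\N^{[-j]}$ is a line bundle for some $j>0$.
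Let $\eta$ be its class.
Fact~\ref{psef}, applied on a K\"ahler resolution $X\to Y$, gives a singular metric on $\LL|_{Y^\circ}$ with plurisubharmonic weights.
These extend across the singular locus by normality.
So $\eta$ is pseudoeffective on $X$.

For $(1,1)$-classes on modifications of $X$ write $\langle\alpha,\beta\rangle:=\int\alpha\beta(\sigma\bar\sigma)^{d/2-1}$.
Let $\kappa$ be a K\"ahler class on $X$ and let $\delta>0$.
As $\eta+\delta\kappa$ is big, Demailly regularisation gives a modification on which $\eta+\delta\kappa=\beta+E$, with $\beta$ nef and $E$ an effective $\RR$-divisor.
The image of $E$ in $Y$ has codimension at least two, while the classes $\eta,\sigma,\bar\sigma$ come from $Y$.
So $\langle\eta,E\rangle=0$, and
$$\langle\eta,\eta\rangle+\delta\langle\eta,\kappa\rangle=\langle\eta,\beta\rangle\geq0.$$
Letting $\delta\to0$ we get $q(\eta)\geq0$.

By Proposition~\ref{negative} we can increase $j$ to make $\LL$ trivial.
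A generator of $\N^{[j]}$ is then a holomorphic tensor on $Y^\circ$ which, in a general frame of the reduction, spans~$l^{\otimes j}$.
By Fact~\ref{symplectic}(d) the line $l$ is stable under $\Sp(V)$, a contradiction.
\end{proof}

\begin{lemma}
\label{secondorder}
There is no meromorphic connection on $T_Y$ that preserves $\sigma$.
\end{lemma}

\begin{proof}
As there are no divisors, such a connection would be holomorphic on $Y^\circ$.
Its curvature is a holomorphic tensor of type $\bigwedge^2V\otimes S^2V$.
This representation has no invariants, since $S^2V$ is irreducible, self-dual, and of larger dimension than $\bigwedge^2V$.
So the connection is flat by Fact~\ref{symplectic}(d).
Its monodromy group is finitely generated and linear, hence residually finite, hence finite by Fact~\ref{symplectic}(e).
But then some finite \'etale cover of $Y^\circ$ has nonzero parallel $1$-forms, contrary to the definition of an irreducible symplectic variety.
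\end{proof}

It turns out that nothing new can happen beyond order two.

\begin{theorem}
\label{frames}
If $Y$ is bare then, for every $k\geq1$, no proper Zariski closed subset of $R_k$ dominates $Y$.
\end{theorem}

\begin{proof}
We may assume $k\geq2$.
By Fact~\ref{reduction} it is enough to show that if $R_k$ has a meromorphic reduction to $H\leq G_k$ then $H=G_k$.
Write $G_k=\Sp(V)\ltimes U_k$, where $U_k$ is the unipotent group of jets tangent to the identity.
Taking Hamiltonians identifies the Lie algebra of $U_k$ with
$$S^3V^*\oplus S^4V^*\oplus\dots\oplus S^{k+1}V^*$$
under the truncated Poisson bracket.
Let $H_i$ be the image of $H$ in $G_i$, so that $R_i$ reduces to $H_i$.

By Lemma~\ref{firstorder}, $H_1=\Sp(V)$.
Hence $H_2\cap U_2$ is a submodule of the irreducible $\Sp(V)$-module $U_2=S^3V^*$.
If it were zero then $H_2$ would be a Levi subgroup, and so conjugate to $\Sp(V)$.
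We would get a meromorphic section of $R_2/\Sp(V)$, which is the bundle of torsion-free symplectic connections.
Lemma~\ref{secondorder} forbids this.
So $H_2=G_2$, and $H\cap U_k$ maps onto $U_2$.

For $j\geq3$, the bracket $\{S^3V^*,S^jV^*\}$ is a nonzero submodule of the irreducible module $S^{j+1}V^*$, and so equals it.
Hence $U_2$ is the abelianisation of $U_k$.
A subgroup of a nilpotent group that maps onto the abelianisation is the whole group.
So $U_k\leq H$, and $H=G_k$.
\end{proof}

\begin{corollary}
\label{jets}
Suppose $Y$ is bare and $k\geq1$.
\begin{itemize}
\item[(a)]
For any irreducible meromorphic variety $S$, no proper Zariski closed subset of $S\times J_k^\times$ dominates $S\times Y$.
\item[(b)]
If $\gamma$ is a holomorphic map from a disc to $Y^\circ$ with Zariski dense image, then the points $(t,j^k\gamma(t))$ are Zariski dense in $\CC\times J_k$.
\end{itemize}
\end{corollary}

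\begin{proof}
Fix a nonzero $e\in V$.
Any arc through $0\in V$ with nonzero velocity is taken by $\Sp(V)$ to one of the form $te+t^jv+\cdots$ with $j\geq2$.
There is a homogeneous Hamiltonian of degree $j+1$ whose vector field has value $-v$ at $e$, and its time-one flow removes the term $t^jv$.
Repeating this shows that restriction to the line $\CC e$ maps $R_k$ onto $J_k^\times$.
So~(a) follows from Theorem~\ref{frames} when $S$ is a point.
The general case follows by taking fibres over general points of $S$.

For~(b), the points $(t,\gamma(t))$ are Zariski dense in $\CC\times Y$.
Otherwise their closure would be generically finite over $Y$ and carry a nonconstant meromorphic function.
Now apply~(a).
\end{proof}

Already the case $k=1$ shows that $Y$ has no nontrivial foliations or webs.

\bigskip
\section{Two minimal types}

\noindent
We now translate Corollary~\ref{jets} into $\dccm$.
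For bare $Y$, let $p_Y$ be the generic $L$-type of $Y$, and set
$$p_Y^0:=p_Y\cup\{\nabla x=0\}\quad\text{and}\quad p_Y^\infty:=p_Y\cup\{\nabla x\neq0\}.$$
Both are consistent, by the geometric axiom of~\cite[Section~5]{dccm} applied to the zero section and to $TY^\circ$ respectively.

\begin{theorem}
\label{twotypes}
Suppose $Y$ is bare, of dimension $d$.
Then $p_Y^0$ and $p_Y^\infty$ are complete, minimal and trivial.
They are orthogonal to $\K$ and to each other.
The first has dimension $d$, while the second has dimension sequence $(d,2d,3d,\dots)$.
\end{theorem}

\begin{proof}
Let $A=\aclnabla(A)$, and let $a\notin A$ realise $p_Y$.
As $p_Y$ is minimal, $a$ is generic in $Y$ over $A$.
If $a$ is constant then each $\nabla^ka$ is the constant jet at $a$.
Suppose it is not, so that $\nabla^ka\in J_k^\times$.
For any finite tuple $c$ from $A$, the locus of $(c,\nabla^ka)$ dominates $\loc(c)\times Y$.
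By Corollary~\ref{jets}(a), $\nabla^ka$ is generic in $J_k$ over $A$.

By quantifier elimination, each of our two partial types thus has a unique nonalgebraic extension to $A$.
This gives completeness, minimality, and the dimensions.
Triviality and orthogonality to $\K$ follow, by Lemma~\ref{closure}, from the same properties of~$p_Y$.
Finally, nonorthogonal minimal types are interalgebraic over some parameters, and interalgebraicity preserves finite-dimensionality.
\end{proof}

\begin{corollary}
\label{sm}
Let $Y$ be a hyperk\"ahler manifold with no proper positive-dimensional subvarieties, such as a K3 surface with trivial Picard group.
In $\dccm$ the sort $Y$ has Morley rank one and degree two.
Its nonconstant points form a strongly minimal set, no element of which is finite-dimensional over the empty set.
\end{corollary}

\begin{proof}
Every point of $Y(\U)$ is either standard, and so constant, or realises $p_Y$.
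\end{proof}

The next consequence places no K\"ahler condition on $X$.

\begin{corollary}
Let $(X,v)$ be any meromorphic vector field, and $f:X\to Y$ a dominant definable meromorphic map to a bare symplectic variety.
Then $f$ is a first integral; that is, $df\circ v=0$.
\end{corollary}

\begin{proof}
If $b$ realises the generic type of $(X,v)$ then $f(b)$ realises $p_Y$ and is finite-dimensional.
So it is constant.
\end{proof}

\bigskip
\section{Manin kernels}

\noindent
By a {\em nonstandard simple torus} we will mean a modular strongly minimal group $G$ that is $L$-definable, with parameters, in the sorts of K\"ahler type.
It is commutative and orthogonal to $\K$.
By Fact~\ref{transfer} and~\cite{ps}, it is the generic member of a family whose very general member is a simple nonalgebraic complex torus.
In particular it has infinite torsion.

\begin{proposition}
\label{manin}
Suppose $G$ is a nonstandard simple torus over a model $A\preceq\U$.
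There is an $A$-definable subgroup $G^\sharp\leq G$, its {\em Manin kernel}, such that $G/G^\sharp$ embeds $A$-definably in some $\K^m$, and $G^\sharp$ is strongly minimal, modular, orthogonal to $\K$, and of dimension at most $2\dim G$.
\end{proposition}

\begin{proof}
By the Weil--Hrushovski theorem, in the form given in~\cite{ams}, $G$ is the fibre at a generic $s\in S(A)$ of a holomorphic family of Lie groups $\G\to S$, given by finitely many definable charts.
Let $G^{(k)}$ be the fibre of $T^k\G\to T^kS$ over $\nabla^ks$.
It is a commutative $L$-definable group, and $\nabla^k:G\to G^{(k)}$ is a homomorphic section of the projection.
The kernel of that projection is internal to $\K$ and is an iterated extension of Lie algebras.
So it is a vector group.

If two $L$-definable subgroups of $G^{(k)}$ project onto $G$, then the quotient by their intersection is internal to $\K$.
As $G$ is orthogonal to $\K$, the intersection also projects onto $G$.
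So there is a smallest such subgroup $N_k$.
It is connected and defined over~$A$, and $G^{(k)}/N_k$ is a vector group.
Set
$$G^\sharp:=\{a\in G:\nabla^ka\in N_k\text{ for all }k\}.$$
By total transcendence, finitely many $k$ suffice.
So $G^\sharp$ is definable and $G/G^\sharp$ embeds in a vector group.
In particular $G^\sharp$ contains the torsion, and is infinite.

Let $A'\succeq A$ be a model and $a\in G^\sharp\setminus A'$.
Let $H\leq N_k$ be the stabiliser of $\tp_L(\nabla^ka/A')$.
By~\cite{pillay02}, the $L$-type of the coset $\nabla^ka+H$ is almost internal to~$\K$.
So $a$ is not algebraic over $A'$ and this coset, and therefore $H$ projects onto~$G$.
That is, $H=N_k$ and $\nabla^ka$ is generic in $N_k$ over $A'$.
Hence $G^\sharp$ is strongly minimal by quantifier elimination.
It is modular and orthogonal to $\K$ by Lemma~\ref{closure}.

It remains to see that $\dim N_k\leq2\dim G$.
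By Fact~\ref{transfer} we may check this in a very general standard fibre.
There $G^{(k)}=\CC^n/\Pi$ is an extension of the torus $G$ by a vector group $W$, and $\Pi$ has rank $2\dim G$.
The subgroup $E:=\CC\Pi/\Pi$ projects onto~$G$ and has dimension at most $2\dim G$.
It is definable, because $E\cap W$ is a linear subspace and $E/(E\cap W)$ is a compact subgroup of the meromorphic group $G^{(k)}/(E\cap W)$, which has a definable compactification~\cite{ps}.
So $N_k\leq E$.
\end{proof}

\bigskip
\section{The classification of regular types}
\label{regular}

\noindent
So far our symplectic varieties have been standard.
The next proposition shows that nothing is gained by letting them vary.
For smooth hyperk\"ahler fibres it is due to Campana~\cite{campana06}.

\begin{proposition}
\label{isotrivial}
Assume~$\MM$.
Let $X\to S$ be a fibration of compact K\"ahler manifolds whose very general fibre is simple and not isogenous to a torus.
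Then all fibres over some nonempty euclidean open subset of $S$ are bimeromorphic to a single manifold, which is isogenous to a bare symplectic variety.
\end{proposition}

\begin{proof}
Iterating the relative Douady space, the towers of blowups with smooth centres of the smooth fibres are parametrised by countably many manifolds, each mapping to $S$ with constant rank.
Choose a very general point $0\in S$ that also avoids the images of those maps that are not submersions.
Then every such tower over $X_0$ extends over a neighbourhood of $0$.

Let $Y_0$ be the model of $X_0$ given by~$\MM$, and $d$ its dimension.
By Lemma~\ref{cover} it has a bare cover that is \'etale in codimension one.
So every nonzero holomorphic $2$-form on $Y_0^\circ$ is symplectic.
Resolve $X_0\dashrightarrow Y_0$ by a tower of blowups to get a morphism $\pi:X_0'\to Y_0$, and extend the tower to a smooth family $X'\to U$ over a ball around~$0$.
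Since $Y_0$ has rational singularities, $\pi_*\OO=\OO$ and $R^1\pi_*\OO=0$.
By~\cite[Proposition~11.4]{km}, after shrinking $U$, the map $\pi$ extends to a morphism from $X'$ to a proper flat deformation $\Y\to U$ of $Y_0$.
Shrinking again, $\Y$ is normal and each $X_t'\to Y_t$ is bimeromorphic.

Some holomorphic $2$-form $\Sigma$ on $X$ is nonzero on $X_0$.
For otherwise a rational class close to a K\"ahler class of $X$ would restrict to a rational K\"ahler class, and $X_0$ would be projective.
We regard $\Sigma$ as a form on $\Y^\circ$.
Let $t_1,\dots,t_m$ be co-ordinates on $U$, and let $D\subseteq\Y$ be the closure of the zero divisor of
$$\Sigma^{d/2}\wedge dt_1\wedge\dots\wedge dt_m.$$
As $\Sigma$ is symplectic on $Y_0^\circ$, the divisor $D$ does not contain $Y_0$.
But $D\cap Y_0$ is cut out in $D$ by $m$ equations, so if it is nonempty it has dimension at least $d-1$.
Since $Y_0$ has no divisors it is empty.
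By properness we may shrink $U$ so that $D=\emptyset$.

Now $\Y^\circ\to U$ is a submersion, and $\Sigma$ is nondegenerate on its fibres.
So each $\partial/\partial t_i$ has a unique holomorphic lift to $\Y^\circ$ that is $\Sigma$-orthogonal to the fibres.
By normality the lifts extend to vector fields on $\Y$.
By properness their flows identify all nearby fibres with $Y_0$.
\end{proof}

\begin{theorem}
\label{classification}
Assume~$\MM$.
Every nonalgebraic stationary type of $\dccm$ on a sort of K\"ahler type, over any parameters, is nonorthogonal to one of the following:
\begin{itemize}
\item[(a)] a type in the differentially closed field $\K$;
\item[(b)] the generic type of $G^\sharp$, for a nonstandard simple torus $G$;
\item[(c)] $p_Y^0$, for a bare symplectic variety $Y$;
\item[(d)] $p_Y^\infty$, for a bare symplectic variety $Y$.
\end{itemize}
For a regular type exactly one of the four cases occurs.
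\end{theorem}

\begin{proof}
Passing to a nonforking extension, write the type as $\tp(a/A)$ where $A\preceq\U$ is sufficiently saturated.
The type $\tp_L(a/A)$ is nonalgebraic and of finite rank.
So it is nonorthogonal to a minimal $L$-type $r$ over $A$, in a sort of K\"ahler type.
By saturation of $A$, any minimal $L$-type over $A$ nonorthogonal to $r$ is realised by some $b\in\acl(Aa)$.
We go through the three cases of Fact~\ref{trichotomy}.

If $r$ is nonorthogonal to $\K$ then we can take $b\in\K$, and~(a) holds.

In the second case we can take $b\in G\setminus A$ for a nonstandard simple torus $G$ over~$A$.
If the image of $b$ in $G/G^\sharp\subseteq\K^m$ is not in $A$, then~(a) holds.
Otherwise the coset $b+G^\sharp$ is $A$-definable, and so contains some $b_0\in A$.
Then $b-b_0\in G^\sharp\setminus A$ witnesses~(b).

Finally, suppose $r=\tp_L(b/A)$ is trivial.
Its canonical base $s$ lies in a sort of K\"ahler type.
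Let $X\to S$ be a smooth K\"ahler model of $\loc(s,b)\to\loc(s)$.
By Facts~\ref{transfer} and~\ref{trichotomy}, its very general fibre is simple and not isogenous to a torus.
Proposition~\ref{isotrivial} gives a manifold $X_0$, isogenous to a bare $Y$, to which an open set of fibres is bimeromorphic.
That open set contains very general points.
So, by Fact~\ref{transfer} again, the generic fibre $X_s$ is definably bimeromorphic to $X_0$, and the parameters can be taken in the model $A$.
Hence $b$ is interalgebraic over $A$ with a realisation of $p_Y$.
By Theorem~\ref{twotypes}, either~(c) or~(d) holds.

The types in (b), (c) and~(d) are minimal and orthogonal to $\K$.
Only those in~(b) are nontrivial, and only those in~(d) are infinite-dimensional.
So types from different cases are orthogonal, and the last statement follows.
\end{proof}

The proof uses~$\MM$ only in dimensions up to that of the given sort.
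So the theorem is unconditional for sorts of dimension at most three.

\begin{corollary}
\label{nonew}
Assume~$\MM$, and let $p$ be a minimal type on a sort of K\"ahler type.
\begin{itemize}
\item[(a)]
If $p$ is not locally modular then it is nonorthogonal to the constants of $\K$.
\item[(b)]
If $p$ is trivial and finite-dimensional then it is nonorthogonal either to a type in $\K$ or to one of the constant types $p_Y^0$.
\item[(c)]
The type $p$ is infinite-dimensional if and only if it is nonorthogonal to some~$p_Y^\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
In case~(a) of the theorem, $p$ is interalgebraic over some parameters with a minimal type of $\dcf_0$.
Such a type is finite-dimensional and satisfies the Zilber dichotomy~\cite{hs}.
The other cases are described by Proposition~\ref{manin} and Theorem~\ref{twotypes}.
\end{proof}

Part~(b) says that K\"ahler geometry has no nonalgebraic analogues of the Painlev\'e equations.

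\begin{remark}
\label{converse}
Suppose the conclusion of Theorem~\ref{classification} holds, and apply it to the constant generic type of a simple K\"ahler manifold $X$.
By Lemma~\ref{closure} and Fact~\ref{trichotomy}, $X$ is isogenous to a torus or to a bare symplectic variety.
In the latter case a nonzero $2$-form on $X$, which exists by Kodaira's theorem, is unique up to scale and generically nondegenerate.
This is the first part of the conjecture on simple manifolds in~\cite{campana26}.
\end{remark}

\bigskip
\section{Meromorphic vector fields}
\label{vectorfields}

\noindent
We end with the objects for which $\dccm$ was designed.
Over the empty set the classification can be made precise up to bimeromorphism.

\begin{theorem}
\label{fields}
Assume~$\MM$.
Let $v$ be a nonzero meromorphic vector field on a compact K\"ahler manifold $X$, and suppose the generic type of $(X,v)$ is minimal.
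Then either $X$ is projective, or $(X,v)$ is bimeromorphic to a translation-invariant vector field on a simple torus.
\end{theorem}

\begin{proof}
Let $b$ realise the generic type, so that $\aclnabla(b)=\acl(b)$.
Suppose $X$ has a nonconstant meromorphic function $f$.
By minimality $b$ is algebraic over $f(b)$ and its derivatives, all of which are values at $b$ of meromorphic functions.
So $X$ is Moishezon and, being K\"ahler, projective.

Suppose now that $X$ has algebraic dimension zero.
By Fujiki's semi-simple reduction (see~\cite{campana26}), some $c\in\acl(b)$ is a generic point of a simple variety.
By Lemma~\ref{cover} we can take this variety to be bare or a torus.
By minimality, $b\in\aclnabla(c)$.
In the bare case, $c$ is constant by Theorem~\ref{twotypes}, since it is finite-dimensional.
Then $b$ is constant too, contrary to $v\neq0$.

So $c$ is generic in a simple torus $T$.
Under the trivialisation of the tangent bundle, $\nabla c=(c,u)$ with $u$ a tuple from $\K\cap\acl(b)=\CC$.
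Hence $\aclnabla(c)=\acl(c)$, and $X$ is isogenous to $T$.
Take a Galois closure of $\loc(b,c)$ over $X$.
It is generically finite over~$T$, which has no divisors, and so it is bimeromorphic to a simple torus $T'$.
Thus $X$ is bimeromorphic to $T'/\Gamma$ for a finite group $\Gamma$ of automorphisms.
The lift of $v$ to~$T'$ has no poles, so it is translation-invariant, and it is fixed by $\Gamma$.
The linear part of each element of $\Gamma$ therefore fixes a positive-dimensional subtorus pointwise, and so is the identity.
Hence $\Gamma$ consists of translations and $T'/\Gamma$ is a torus.
\end{proof}

Neither this theorem nor Corollary~\ref{nonew}(b) extends to all sorts.

\begin{example}
\label{hopf}
Let $H$ be the Hopf surface obtained from $\CC^2\setminus\{0\}$ by identifying $(z,w)$ with $(2z,3w)$, and let $v=z\,\partial/\partial z$.
There are only two curves on $H$, so its generic $L$-type is minimal.
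As $H$ is not of K\"ahler type, Fact~\ref{trichotomy} shows that this type is trivial and orthogonal to $\K$.
By Lemma~\ref{closure}, the generic type $p$ of $(H,v)$ is also minimal, trivial, and orthogonal to $\K$.

It is orthogonal to the constants of every sort as well.
Suppose $A=\aclnabla(A)$, $b\models p$, and $b\in\acl(Ac)$ with $c$ constant.
The canonical base $e$ of $\tp(c/A)$ is definable from a Morley sequence, and so is constant.
As $A$ and $c$ are independent over $e$, triviality gives $b\in A$ or $b\in\acl(ec)$.
The latter is impossible since $\nabla b\neq0$.
So $p$ is a finite-dimensional trivial minimal type that comes neither from $\dcf_0$ nor from the constants.
\end{example}

\end{document}
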